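\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{A short proof of rigidity at infinity\\ for trees and Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Struyve proved that a locally finite leafless $\R$-tree can be recovered from any two-transitive action on its ends that comes from isometries. We give a short proof which needs nothing about trees beyond the division of isometries into elliptic and hyperbolic ones. We also deduce his rigidity theorem for locally finite Euclidean buildings.
\end{abstract}

\section{Introduction}

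The ends of a tree, taken as a set without topology, say very little about the tree. This changes once a sufficiently transitive group of isometries acts on them. The purpose of this note is to give a direct proof of the following theorem of K.~Struyve~\cite{Str}. The trees in it need not be simplicial, complete or locally compact.

\begin{Theorem}\label{thm:1}
Let $T_1$ and $T_2$ be locally finite leafless $\R$-trees with at least three ends, each with an isometric action of a group $G$. Suppose that $G$ is two-transitive on $\partial_\infty T_1$. Then every $G$-equivariant bijection $f:\partial_\infty T_1\to\partial_\infty T_2$ is induced by an isometry $\bar f:T_1\to T_2$, once the metric of $T_2$ has been multiplied by a suitable positive constant.

The constant determines $\bar f$. If $T_1$ has more than one branch point, the constant is unique as well.
\end{Theorem}

In higher rank the group is supplied by the building at infinity, which leads to the second theorem of~\cite{Str}.

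\begin{Theorem}\label{thm:2}
Let $X_1$ and $X_2$ be locally finite irreducible Euclidean buildings of dimension at least two. Then every isometry $f:\partial_\infty X_1\to\partial_\infty X_2$ of their complete buildings at infinity is induced by an isometry $\bar f:X_1\to X_2$, once the metric of $X_2$ has been multiplied by a suitable positive constant. Unless $X_1$ is a Euclidean cone, both $\bar f$ and the constant are unique.
\end{Theorem}

Earlier theorems of this kind assume more about $f$. In the work of B.~Leeb~\cite{Lee} it is a homeomorphism for the cone topology, and in that of L.~Kramer and R.~Weiss~\cite{KW} it comes from a coarse equivalence (compare~\cite{KL}). The algebraic model is the theorem of F.~K.~Schmidt~\cite{Sch} on fields that are complete for two inequivalent valuations. Struyve also shows that Main Result~\ref{thm:1} fails if local finiteness is dropped, even for simplicial trees.

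\section{Note about the proof}

The proof in~\cite{Str} starts from a classification of the trees into three types. It recognizes at infinity first the elliptic elements and then the bounded subgroups. The latter step uses the metric completion and fixed point theorems of Bruhat--Tits, Morgan--Shalen and Caprace--Lytchak. Finally the tree is rebuilt from maximal bounded subgroups by means of~\cite[2.10--2.13]{KW} and the appendix to that paper.

Of all this we keep only the step on elliptic elements. The distance between two branch points is half the translation length of a product of two reflections, and we observe that \emph{the same element of $G$} does this job in both trees. So the elliptic elements tell us which of these distances vanish. The ultrametric inequality turns this into information about signs, and the signs determine the distances up to a common factor. The isometry is then given by a formula.

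Several ingredients are borrowed, although we prove them here. Lemma~\ref{lemma:pivot} is a version for two trees of~\cite[Prop.~2.3]{KW}. The commutator in its proof and the construction of reflections in three moves appear, for a single building, in Kramer--Schillewaert~\cite[Lem.~2.3 and~2.4]{KS}. The idea of Lemma~\ref{lemma:ell}, which is to test $h$ against an element moving every direction at a point, is Struyve's~\cite[Prop.~5.4]{Str}. The description of a tree by an ultrametric is classical (see~\cite{BS,Hug}), as is the link between cross ratios and translation lengths (see~\cite{Ota}).

Main Result~\ref{thm:2} is deduced from theorems of Knarr and Tits, as in~\cite{KW,Str}. We include a proof that all panel trees are rescaled by the same factor, so that the theorem of Tits applies as it stands.

\section{Trees and actions}

This section fixes notation. A reference for the basic facts is~\cite{Chi}.

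\subsection{Definitions}

A \emph{tree} is an $\R$-tree $(T,\dd)$. It is \emph{leafless} if every geodesic extends to a line, and we assume this throughout. The set $\partial_\infty T$ of \emph{ends} consists of the rays of $T$, two rays being identified when they share a subray. Distinct ends $a,b$ are joined by a unique line $(a,b)$. For three distinct ends, the lines joining them have a single common point $m(a,b,c)$.

A \emph{direction} at $x\in T$ is a germ of rays issuing from $x$. Thus $x=m(a,b,c)$ exactly when the rays from $x$ to $a$, $b$ and $c$ have three different directions. Such points are the \emph{branch points}. The tree is \emph{locally finite} if each point has finitely many directions.

\subsection{Isometries of trees}

An isometry without fixed points is \emph{hyperbolic}. It translates a line, its \emph{axis}, and the only ends it fixes are the two ends of the axis. An isometry $g$ with a fixed point is \emph{elliptic}. It then fixes the midpoint of $[x,gx]$ for every $x\in T$. Since $g^{-1}x$, $x$ and $gx$ are equally far from that midpoint,
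\begin{equation}\label{eq:ell}
\dd(g^{-1}x,gx)\le\dd(x,gx)\qquad\text{if $g$ is elliptic.}
\end{equation}

\subsection{Heights}\label{section:heights}

Let $\omega$ be an end. A \emph{height} (or Busemann function) relative to $\omega$ is a function $\beta:T\to\R$ that increases at unit speed along every ray to $\omega$. It is unique up to an additive constant. For an end $b\ne\omega$, write $b(t)$ for the point of height $t$ on $(b,\omega)$. Every point has this form, as $T$ is leafless. For distinct ends $b,c\neq\omega$ put
\[
\delta(b,c)=\beta(m(\omega,b,c)).
\]
Then $b(t)=c(t)$ if and only if $t\ge\delta(b,c)$. This gives the first two statements below. The third holds because $\beta\circ g$ is again a height.
\begin{itemize}
\item[(H1)] For distinct $b,c,e\ne\omega$, the two largest of the numbers $\delta(b,c)$, $\delta(b,e)$, $\delta(c,e)$ are equal.
\item[(H2)] $\dd(b(s),c(t))=2\max\{s,t,\delta(b,c)\}-s-t$, where the term $\delta(b,c)$ is omitted if $b=c$.
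\item[(H3)] An isometry $g$ fixing $\omega$ adds a constant $\chi(g)$ to all heights. Hence $\chi$ is a homomorphism to $\R$, and $\delta(gb,gc)=\delta(b,c)+\chi(g)$.
\end{itemize}
Note that $\chi(g)=0$ if and only if $g$ is elliptic, since a hyperbolic isometry fixing $\omega$ translates a line ending in $\omega$.

\section{Euclidean buildings}\label{section:buildings}

This section is needed only for Main Result~\ref{thm:2}.

\subsection{Definitions}

Euclidean buildings are meant in the sense of Tits~\cite{Tit} (see also~\cite{Par}), with the complete apartment system. The apartments of such a building $X$ correspond bijectively to those of the spherical building $\Delta=\partial_\infty X$. As in~\cite{Str}, the affine Weyl group contains all translations, so that every point is an intersection of walls. We call $X$ \emph{locally finite} if the residue at each point is finite, and \emph{irreducible} if it is neither a Euclidean space nor a product of two Euclidean buildings.

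\subsection{Panel trees and projectivities}\label{section:panel}

Let $X$ have dimension $n\ge2$. We use the following facts from~\cite[Prop.~4 and~\S9]{Tit}.

For a wall $w$ of $\Delta$, the walls of $X$ with boundary $w$ are the points of a leafless tree $X(w)$, and their union is isometric to $X(w)\times\R^{n-1}$. The ends of $X(w)$ are the half-apartments of $\Delta$ bounded by $w$. The line $(a,b)$ consists of those walls that lie in the apartment with boundary $a\cup b$.

For a panel $\pi$ of $\Delta$, consider the sector-panels with boundary $\pi$, and identify two of them if they contain a common one. This gives a tree $X(\pi)$, whose set of ends is the set $\Res(\pi)$ of chambers containing $\pi$. If $\pi\subset w$, then passing from a wall to the sector-panels with boundary $\pi$ in it is an isometry $X(w)\to X(\pi)$. On ends, it sends a half-apartment to its chamber containing $\pi$.

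Opposite panels $\pi,\pi'$ lie in a common wall, so there is an isometry $X(\pi)\to X(\pi')$. It induces the projection map $\Res(\pi)\to\Res(\pi')$. The compositions of such maps that start and end at $\pi$ form the \emph{projectivity group} of $\pi$. This permutation group depends only on $\Delta$, and it acts isometrically on $X(\pi)$.

\begin{thm}[Knarr {\cite[1.2]{Kna}}, see also {\cite[Thm.~3.14]{KW}}]\label{thm:knarr}
In a thick irreducible spherical building of rank at least two, the projectivity group of each panel $\pi$ is two-transitive on $\Res(\pi)$.
\end{thm}

\begin{thm}[Tits {\cite[Thm.~2]{Tit}}]\label{thm:tits}
Let $X_1,X_2$ be Euclidean buildings of dimension at least two, with thick irreducible buildings at infinity, and let $f:\partial_\infty X_1\to\partial_\infty X_2$ be an isomorphism. Suppose that for each panel $\pi$ the map $f|_{\Res(\pi)}$ is induced by an isometry $X_1(\pi)\to X_2(f\pi)$. Then $f$ is induced by an isometry $X_1\to X_2$.
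\end{thm}

\subsection{Cones and thick reductions}\label{section:reduction}

The Euclidean cone over a thick spherical building $\Delta$ is a Euclidean building with boundary $\Delta$. Each of its panel trees has exactly one branch point.

If $X$ is irreducible, one can shrink the Weyl group, discarding the parallel classes of walls along which $X$ does not branch, so that $\partial_\infty X$ becomes thick and irreducible. The resulting simplicial structure is determined by the metric of $\partial_\infty X$. See~\cite[\S\S3.7 and~4.9]{KL} and~\cite[4.12]{KW}.

\section{Proof of Main Result~\ref{thm:1}}

We use $f$ to identify both sets of ends with one $G$-set $\Omega$. An index $i\in\{1,2\}$ indicates the tree in which an object is formed.

\begin{lemma}\label{lemma:pivot}
For distinct $a,b,c\in\Omega$ there is an element $u\in G$ with $ua=a$ and $ub=c$ which fixes both $m_1(a,b,c)$ and $m_2(a,b,c)$.
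\end{lemma}

\begin{proof}
Choose $g\in G_a$ with $gb=c$. If $a$ is the only end fixed by $g$, then $u=g$ is elliptic on both trees. If $g$ fixes an end $e\ne a$, choose $k\in G_a$ with $ke=b$ and put $u=gkg^{-1}k^{-1}$. Then $ub=c$, and $u$ is again elliptic on both trees, because the homomorphism of (H3) vanishes on commutators.

In each tree, $u$ therefore preserves heights relative to $a$. As it maps $(b,a)$ to $(c,a)$, it fixes every point that these lines have in common.
\end{proof}

The next lemma is the only place where local finiteness is used.

\begin{lemma}\label{lemma:ell}
An element of $G$ is elliptic on $T_1$ if and only if it is elliptic on $T_2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to rule out an element $h$ that is elliptic on $T_1$ and hyperbolic on $T_2$. Let $a$ and $b$ be its attracting and repelling ends in $T_2$. In $T_1$ it fixes $(a,b)$ pointwise. Take a third end $c$, and let $D$ be the finite set of directions at $x=m_1(a,b,c)$. Replacing $h$ by a positive power, we may assume that it acts trivially on $D$.

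The stabilizer $G_x$ is transitive on $D$, by Lemma~\ref{lemma:pivot} applied to ends in three different directions. In a finite transitive permutation group the average number of fixed points is one, and here the identity has at least three. So some $g\in G_x$ fixes no element of $D$ (this is Jordan's theorem). We may assume that $ga\ne b$: otherwise replace $g$ by $ugu^{-1}$, with $u$ as in Lemma~\ref{lemma:pivot}, which sends $a$ to $c$. For every $n\geq 1$ the element $k_n=gh^n$ fixes $x$ and moves all directions at $x$. Hence it fixes no end, and so it is elliptic on $T_2$.

Now work in $T_2$, where $h$ has translation length $\ell>0$. Let $\gamma$ be a unit speed parametrization of the line from $b$ to $ga$, and let $o=\gamma(0)$. For $p$ on the axis of $h$, the points $gh^np$ and $h^{-n}p$ advance in steps of length $\ell$ along rays to $ga$ and $b$. So $k_no=gh^no$ stays at bounded distance from $\gamma(n\ell)$, and $k_n^{-1}o=h^{-n}g^{-1}o$ stays at bounded distance from $\gamma(-n\ell)$. Thus
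\[
\dd(k_n^{-1}o,k_no)=2n\ell+O(1),\qquad \dd(o,k_no)=n\ell+O(1),
\]
which contradicts~\eqref{eq:ell} for large $n$.
\end{proof}

Fix $\omega\in\Omega$ and a height relative to $\omega$ on each tree. Section~\ref{section:heights} provides functions $\delta_i$ and homomorphisms $\chi_i:G_\omega\to\R$. From now on $b,c,e$ denote ends other than $\omega$, with $c\neq b$ and $e\ne b$.

\begin{lemma}\label{lemma:trans}
Given $b,c,e$, there is an element $h\in G_\omega$ such that
\[
\chi_i(h)=2\bigl(\delta_i(b,e)-\delta_i(b,c)\bigr)\qquad\text{for both $i=1$ and $i=2$.}
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:pivot} three times, moving ordered pairs of ends as follows:
\[
(\omega,b)\mapsto(\omega,c)\mapsto(b,c)\mapsto(b,\omega).
\]
The product $r_c$ of the three elements interchanges $\omega$ and $b$, and fixes $m_i(\omega,b,c)$. So it acts on the line $(b,\omega)$ of $T_i$ as the reflection $b_i(t)\mapsto b_i(2\delta_i(b,c)-t)$. Take $h=r_er_c$.
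\end{proof}

\begin{prop}\label{prop:affine}
There is a $\lambda>0$ such that $\delta_2-\lambda\delta_1$ is constant.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:ell} the homomorphisms $\chi_1$ and $\chi_2$ have the same kernel. By Lemma~\ref{lemma:trans}, an equality $\delta_i(b,c)=\delta_i(b,e)$ therefore holds in both trees or in neither. But equalities determine inequalities: for $c\ne e$, (H1) gives
\[
\delta_i(b,c)<\delta_i(b,e)\iff\delta_i(b,c)\ne\delta_i(b,e)\ \text{ and }\ \delta_i(e,b)=\delta_i(e,c).
\]
Hence the sign of $\delta_i(b,e)-\delta_i(b,c)$ does not depend on $i$.

It follows that $\chi_1(g)$ and $\chi_2(g)$ have the same sign for every $g\in G_\omega$. Indeed, we may assume that $gb=b$, since multiplying $g$ by an element from Lemma~\ref{lemma:pivot} (with $a=\omega$) changes neither value. Then $\chi_i(g)=\delta_i(b,gc)-\delta_i(b,c)$ by (H3).

H\"older's familiar argument now gives $\chi_2=\lambda\chi_1$ with $\lambda>0$. If both homomorphisms vanish, take $\lambda=1$. If not, fix $g_0$ with $\chi_i(g_0)>0$. For integers $p$ and $q>0$, the sign of $\chi_i(g^qg_0^{-p})$ decides whether $\chi_i(g)/\chi_i(g_0)$ exceeds $p/q$. So this quotient does not depend on $i$.

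By Lemma~\ref{lemma:trans}, the function $\delta_2-\lambda\delta_1$ now takes the same value at $(b,c)$ as at $(b,e)$. Being symmetric, it is constant.
\end{proof}

Divide the metric and the height of $T_2$ by $\lambda$, and add a constant to that height so that $\delta_1=\delta_2$. By (H2), the formula
\[
\bar f(b_1(t))=b_2(t)\qquad(b\in\Omega\setminus\{\omega\},\ t\in\R)
\]
gives a well-defined isometry of $T_1$ onto $T_2$. It induces the identity on $\Omega$, that is, the map $f$.

For uniqueness, consider any isometry inducing $f$, for any rescaling of $T_2$. It sends the oriented line $(a,b)$ of $T_1$ to that of $T_2$, and $m_1(a,b,c)$ to $m_2(a,b,c)$. So the scaling factor determines it on every line, and hence everywhere. If there are two branch points, comparing their distance with that of their images determines the factor. This proves Main Result~\ref{thm:1}.\qed

\begin{rem}
The isometry $\bar f$ is $G$-equivariant, since $g\bar fg^{-1}$ also induces $f$ for each $g\in G$.
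\end{rem}

\section{Proof of Main Result~\ref{thm:2}}

The wall trees of $X_i$ are locally finite. Indeed, different directions at a point $M$ of $X_i(w)$ give half-apartments that meet only in $M$, and hence different chambers of the residue at any point of $M$. The reduction of Section~\ref{section:reduction} only discards some of these trees. So we may use $f$ to identify the two buildings at infinity with one thick irreducible building $\Delta$.

By Theorem~\ref{thm:knarr} and Main Result~\ref{thm:1}, for each panel $\pi$ there is a homothety $X_1(\pi)\to X_2(\pi)$ that induces the identity on $\Res(\pi)$. Call a panel or wall of $\Delta$ \emph{conical} if its tree in $X_1$ has only one branch point. For conical panels the ratio of the homothety can be prescribed, and we prescribe the same arbitrary number $\mu>0$ for all of them.

By the uniqueness in Main Result~\ref{thm:1}, all panels in a wall $w$ give the same homothety $X_1(w)\to X_2(w)$. Let $\lambda_w$ be its ratio. Together these homotheties form a bijection $\Phi$ from the walls of $X_1$ to those of $X_2$. It takes the walls of an apartment to the walls of the apartment with the same boundary.

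\begin{lemma}\label{lemma:scale}
Let $w,w'$ be non-orthogonal walls in an apartment $\Sigma$ of $\Delta$. If $w$ is not conical, then $\lambda_{w'}=\lambda_w$ and $w'$ is not conical.
\end{lemma}

\begin{proof}
Let $a,b,c$ be distinct half-apartments of $\Delta$ bounded by $w$, and write $A_i(a,b)$ for the apartment of $X_i$ with boundary $a\cup b$. Let $\rho_i:A_i(a,b)\to A_i(a,c)$ be the isometry fixing their common half-apartment pointwise. We claim that
\[
\Phi\rho_1M=\rho_2\Phi M\qquad\text{for each wall $M$ of $A_1(a,b)$.}
\]
If $M$ has boundary $w$, this holds because $\Phi$ is a homothety $X_1(w)\to X_2(w)$ inducing the identity on ends. Otherwise the boundary of $M$ contains a panel $\pi$ that lies in $a$ but not in $w$. Every sector-panel of $A_i(a,b)$ with boundary $\pi$ contains one that is fixed by $\rho_i$. So $M$ and $\rho_1M$ give the same point of $X_1(\pi)$, while $\Phi M$ and $\rho_2\Phi M$ give the same point of $X_2(\pi)$. The walls $\Phi\rho_1M$ and $\rho_2\Phi M$ of $A_2(a,c)$ thus give the same point of $X_2(\pi)$, and hence coincide.

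Now let $\Sigma=a\cup b$. Composing three such maps as in Lemma~\ref{lemma:trans} yields the reflection of $A_i(a,b)$ in the wall $m_i(a,b,c)\in X_i(w)$. As $w$ is not conical, some line of $X_1(w)$ contains two branch points, and by two-transitivity so does $(a,b)$. Multiplying the two corresponding reflections, we get translations $t_i$ of $A_i(a,b)$ with $\Phi t_1=t_2\Phi$. They are perpendicular to the walls with boundary $w$, and have lengths $\ell>0$ and $\lambda_w\ell$.

Let $M$ be a wall of $A_1(a,b)$ with boundary $w'$, and let $\theta<\pi/2$ be the angle between $w$ and $w'$. Then
\[
\lambda_{w'}\,\ell\cos\theta=\dd(\Phi M,\Phi t_1M)=\dd(\Phi M,t_2\Phi M)=\lambda_w\,\ell\cos\theta .
\]
So $\lambda_{w'}=\lambda_w$. This is true for every choice of $\mu$, whereas $\lambda_w$ does not depend on $\mu$. Hence $w'$ is not conical.
\end{proof}

Any two panels of $\Delta$ lie in a common apartment. By irreducibility, any two walls of an apartment are linked by a chain of walls in which consecutive members are not orthogonal. So either all walls are conical or none is, and in both cases all ratios $\lambda_w$ agree. After dividing the metric of $X_2$ by this number, we obtain $\bar f$ from Theorem~\ref{thm:tits}.

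If all walls are conical, then Theorem~\ref{thm:tits}, applied to $X_1$ and the cone over $\Delta$, shows that $X_1$ is a Euclidean cone. If none is, the uniqueness in Main Result~\ref{thm:1} shows that any isometry inducing $f$ requires the same scaling factor and acts on walls as $\Phi$ does. It then equals $\bar f$, because every point is an intersection of walls. This proves Main Result~\ref{thm:2}.\qed

\end{document}
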